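\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\pa{\partial}
\def\les{\lesssim}
\def\ep{\epsilon}
\def\si{\sigma}
\def\bs{\bar\sigma}
\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\Lb{\underline{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vol}{\textnormal{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Improved decay for large solutions of the Chern-Simons-Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Chern-Simons-Higgs equations with a defocusing nonlinearity of power $p$ and large data of finite weighted energy. We prove that the solution decays at the linear rate $t^{-1/2}$ for all $p\geq \frac{11}{3}$, endpoint included, and that it does so along every outgoing light cone for $p>\frac{3+\sqrt{17}}{2}$. No support assumption is made. We also improve the known pointwise decay rate for all $1<p<3$, and show that for $1<p<\sqrt5$ the potential energy decays strictly faster than $t^{-(p-1)/2}$. The proofs use a conformal map adapted to a null hyperplane, weighted multipliers, and a representation formula in the radial gauge.
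\end{abstract}

\section{Introduction}

On the Minkowski space $\R^{1+2}$ with metric $m=\mathrm{diag}(-1,1,1)$, a real 1-form $A$ determines a covariant derivative $D_\mu=\pa_\mu+iA_\mu$ with curvature $F=dA$. We study the Cauchy problem for the Chern-Simons-Higgs system
\begin{equation}\label{eq:CSH}
\begin{cases}
\Box_A\phi=D^\mu D_\mu\phi=|\phi|^{p-1}\phi,\\
F_{\mu\nu}=\varepsilon_{\mu\nu\gamma}J^\gamma[\phi],\qquad J_\gamma[\phi]=\Im(\phi\,\overline{D_\gamma\phi}),\\
\phi(0,x)=\phi_0(x),\qquad D_0\phi(0,x)=\phi_1(x),
\end{cases}
\end{equation}
where $\phi$ is complex valued, $\varepsilon$ is the volume form and $p>1$.

The model goes back to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. Global existence was proved by Chae-Choe \cite{CC}, and in the energy class by Selberg-Tesfahun \cite{ST}. Decay of small solutions in the massive case is due to Chae-Oh \cite{CO}.

A real field $\phi$ with $A=0$ solves \eqref{eq:CSH} exactly when it solves the defocusing wave equation. We call this the flat case. Its large data decay was studied by Glassey-Pecher \cite{GP}, and the best rates we know of are those of Wei-Yang \cite{WY2} (see also \cite{Dai} for exterior domains). For $1<p<5$ they showed that the potential energy is $O(t^{-\frac{p-1}{2}})$, that $|\phi|\les t^{-\frac12}$ if $p>\frac{11}{3}$, and that $|\phi|\les t^{-\frac{p-1}{8}+\ep}$ if $p\leq\frac{11}{3}$.

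The closest work to ours is the paper \cite{WY} of the same authors on the full system. With $\bar D=(D_1,D_2)$, set
\[
\cE_{j,\gamma}=\int_{\R^2}\sum_{l\leq j}(1+|x|)^{\gamma+2l}\big(|\bar D^{l+1}\phi_0|^2+|\bar D^l\phi_1|^2\big)+(1+|x|)^\gamma|\phi_0|^{p+1}\,dx .
\]
The three theorems of \cite{WY} assert that
\begin{itemize}
\item $\int|\phi|^{p+1}dx\les\cE_{0,2}(1+t)^{-\min\{\frac{p-1}{2},2\}}$ for all $p>1$;
\item $|\phi|\les(1+t)^{-\frac{p-1}{8}}\sqrt{\ln(2+t)}$ for $1<p\leq4$, if $\cE_{0,2}$ and $\cE_{1,0}$ are finite;
\item $|\phi|\les(1+t+|x|)^{-\frac12}$ for $p>4$, if in addition the data are compactly supported.
\end{itemize}
It is suggested there that the last estimate should extend to $p>\frac{11}{3}$.

We improve all three statements. As in \cite{WY} we work with global classical solutions, and we take $t\geq0$. The first result concerns the potential energy.

\begin{thm}\label{thm:1}
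Let $1<p<\sqrt5$ and $\cE_{0,2}<\infty$. Then
\[
\int_{\R^2}|\phi(t,x)|^{p+1}dx\leq C\cE_{0,2}(1+t)^{-\kappa},\qquad
\kappa=\frac{(p+1-\sqrt{6-2p})^2}{(p-1)(p+3)}>\frac{p-1}{2},
\]
where $C$ depends only on $p$.
\end{thm}

In the next two theorems $\cE_{0,2}$ and $\cE_{1,0}$ are finite, and $C$ depends only on these two numbers and on $p$.

\begin{thm}\label{thm:2}
Let $1<p\leq3$. Then $|\phi(t,x)|\leq C(1+t+|x|)^{-\delta}\sqrt{\ln(2+t+|x|)}$ with
\[
\delta=\begin{cases}
\kappa/2, & 1<p\leq \frac95,\\[2pt]
\frac{(p-1)(p+7)}{4(p^2-2p+9)}, & \frac95<p<2,\\[2pt]
1/4, & 2\leq p\leq3.
\end{cases}
\]
\end{thm}

Thus $\delta>\frac{p-1}{8}$ for all $p<3$, and $\delta>\frac{p-1}{4}$ for $p<2$. Our main result deals with larger powers.

\begin{thm}\label{thm:3}
\begin{enumerate}
\item[(i)] If $p\geq\frac{11}{3}$, then
\[
|\phi(t,x)|\leq C(1+t+|x|)^{-\frac12}.
\]
\item[(ii)] If $3<p<\frac{11}{3}$, then $|\phi(t,x)|\leq C(1+t+|x|)^{-\frac{p-3}{5-p}}$.
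\item[(iii)] If $\frac{3+\sqrt{17}}{2}<p<\frac{11}{3}$, there is $N_p$, depending only on $p$, such that
\[
|\phi(t,x)|\leq C(1+t+|x|)^{-\frac12}\big(1+(t-|x|)_+\big)^{N_p}.
\]
\end{enumerate}
\end{thm}

\begin{Remark}
Part (i) gives the range expected in \cite{WY}, together with its endpoint, without compact support. The exponent in (ii) exceeds $\frac{p-1}{8}$ when $p>2\sqrt5-1$, and tends to $\frac12$ as $p\to\frac{11}{3}$. The lower bound in (iii) is the Strauss exponent. Theorems \ref{thm:1} and \ref{thm:2}, the endpoint in (i), and parts (ii), (iii) also improve on \cite{WY2} in the flat case.
\end{Remark}

\begin{Remark}
One would like to have (i) for every $p>3$. We neither prove nor disprove this. The power $\frac{11}{3}$ is critical for the estimates used here, see Remark \ref{rem:scaling}. For $3\leq p\leq2\sqrt5-1$ our best uniform exponent is still $\frac{p-1}{8}$, although for $p>3$ Proposition \ref{prop:rough} adds decay in $|t-|x||$. We do not claim that $\kappa$, $\delta$ or $\frac{p-3}{5-p}$ is optimal.
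\end{Remark}

We now describe the proofs. A conformal map sending a null hyperplane to infinity turns the scalar equation, for $A=0$, into
\[
-4\pa_v\pa_\si\psi+v^{-2}\pa_y^2\psi=v^{-\frac{p-1}{2}}|\psi|^{p-1}\psi .
\]
The multiplier of \cite{WY2,WY} becomes $v^{\frac{p-1}{2}}\pa_v$. If $p<3$ and the $y$-derivatives are dropped, this is the one dimensional defocusing wave equation in the null variables $v^{\frac{3-p}{2}}$ and $\si$. We transplant the multipliers which Wei-Yang \cite{WY1} found for that equation, and check that the $y$-derivatives contribute with a good sign. As observed in \cite{WY}, the connection does not enter such identities because $F_{\mu\nu}J^\nu=0$. This gives Theorem \ref{thm:1}.

Theorem \ref{thm:2} uses the logarithmic Sobolev inequality of \cite{BG,BW}, as in \cite{WY2,WY}, but we apply it on null hyperplanes, where two different multipliers control the two tangential derivatives. The polynomial bound on $DD\phi$ needed at this point is the only estimate we quote from \cite{WY}.

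For Theorem \ref{thm:3} the power nonlinearity is treated by Duhamel's formula, as in \cite{WY2}. The connection is handled in \cite{WY} by a lift to three space dimensions and a bilinear trace theorem. We stay in two dimensions and use Cronstr\"om's radial gauge \cite{Cr}, following Eardley-Moncrief \cite{EM}. In this gauge the Chern-Simons equation expresses $\mathrm{div}A$ through the curl of $J$ on hyperboloids. That curl is a null form, bounded by the energy flux density of any unit timelike vector, however strongly boosted. Finally, at $p=\frac{11}{3}$ the direct estimate of the power term diverges logarithmically. We remove the divergence by using the flux through a family of scale invariant spacelike surfaces.

Section 2 contains the multiplier estimates and the proof of Theorem \ref{thm:1}. Section 3 proves Theorem \ref{thm:2} and preliminary bounds for $p>3$. Section 4 proves Theorem \ref{thm:3}.

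\section{Flux estimates and potential energy decay}

We write $k=\frac{p-1}{2}$, $\jb{a}=1+|a|$, and $a\cdot b=\Re(a\bar b)$ for complex $a,b$. Let
\[
e=|D\phi|^2+|\phi|^{p+1},\qquad \cE=\int_{\R^2}\jb{x}^2e(0,x)+|\phi_0|^2\,dx .
\]
Hardy's inequality and $|\pa|\phi||\leq|D\phi|$ give $\cE\les\cE_{0,2}$. In this section the implicit constants do not depend on the solution.

\subsection{Conformal transformation}

Put
\[
\tau=t+1,\qquad v=\tau+x_1,\qquad y=\frac{x_2}{v},\qquad \si=\frac{\tau^2-|x|^2}{v},\qquad s=-\frac1v .
\]
Then $2\tau=v(1+y^2)+\si$, $m=-dv\,d\si+v^2dy^2$ and $dt\,dx=\frac v2\,dv\,d\si\,dy$. With $\Lb=\pa_t-\pa_1$,
\[
\pa_\si=\tfrac12\Lb,\qquad \pa_v=\tfrac12(1+y^2)\pa_t+\tfrac12(1-y^2)\pa_1+y\pa_2,\qquad \pa_y=x_2\Lb+v\pa_2 .
\]
The fields $\pa_v,\pa_\si$ are future null, and the metric
\[
\tilde m=v^{-2}m=-ds\,d\si+dy^2
\]
is flat. Its covariant wave operator satisfies $\tilde\Box_A(v^{1/2}h)=v^{5/2}\Box_Ah$. Hence $\psi=v^{1/2}\phi$ solves
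\begin{equation}\label{eq:psi}
\tilde\Box_A\psi=v^{2-k}|\psi|^{p-1}\psi,\qquad F=\pm\tilde*J[\psi].
\end{equation}
Here we used $J[\psi]=vJ[\phi]$ and that $\tilde*=v^{-1}*$ on 1-forms. The sign is a matter of orientation and plays no role.

Subscripts on $\psi$ denote covariant derivatives. Let
\[
H=\tfrac12v^{-2}|\psi_y|^2,\qquad P=\tfrac{1}{p+1}v^{-k}|\psi|^{p+1}.
\]
Multiply \eqref{eq:psi} by $v^{-2}\psi_v$, $v^{-2}\psi_\si$ and $v^{-2}\psi$. The curvature terms cancel because $F_{\mu\nu}J^\nu=0$, and we get
\begin{align}
\pa_v(H+P)+\pa_\si(2|\psi_v|^2)-\pa_y(v^{-2}\psi_y\cdot\psi_v)&=-v^{-1}(2H+kP),\label{eq:id1}\\
\pa_v(2|\psi_\si|^2)+\pa_\si(H+P)-\pa_y(v^{-2}\psi_y\cdot\psi_\si)&=0,\label{eq:id2}\\
2\pa_v\pa_\si|\psi|^2-\pa_y(v^{-2}\psi_y\cdot\psi)&=4\psi_v\cdot\psi_\si-2H-(p+1)P.\label{eq:id3}
\end{align}
The energy momentum tensor of \eqref{eq:psi} is
\[
T_{\mu\nu}=\psi_\mu\cdot\psi_\nu-\tilde m_{\mu\nu}\big(\tfrac12\tilde m^{\alpha\beta}\psi_\alpha\cdot\psi_\beta+v^2P\big).
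\]
For $X=f_1\pa_v+f_2\pa_\si$ with $f_j=f_j(v,\si)\geq0$, let $\cF(X,\Sigma)\geq0$ be the flux of $T(X,\cdot)$ through an achronal surface $\Sigma$. In the coordinates $(v,\si,y)$ it is half the flux of the current
\begin{equation}\label{eq:current}
\Big(f_1(H+P)+2f_2|\psi_\si|^2,\ \ 2f_1|\psi_v|^2+f_2(H+P),\ \ -v^{-2}\psi_y\cdot(f_1\psi_v+f_2\psi_\si)\Big).
\end{equation}
On a slice of constant $t$, the flux density with respect to $dx$ lies between constant multiples of
\begin{equation}\label{eq:slice}
f_1|\phi|^{p+1}\qquad\text{and}\qquad \big(f_1(1+y^2)+f_2\big)e+f_1v^{-2}|\phi|^2 .
\end{equation}
Indeed, it is the usual Minkowski density with $D\phi$ replaced by $D\phi+\frac{\phi}{2v}dv$. Its kinetic part is a nonnegative quadratic form in this covector, and $dv$ is null with $dv(X)=f_1$.

We work in $\cD=\{t\geq0,\ v\geq1\}$. Integrals in the new coordinates are restricted to $\cD$ unless stated otherwise. By the divergence theorem on the past of $\Sigma\subset\cD$, the flux $\cF(X,\Sigma)$ is at most the flux entering that past through $\{t=0\}$ and $\{v=1\}$, plus the integral over it of the positive part of the divergence. Any other boundary terms have a good sign. For noncompact $\Sigma$ this follows by exhaustion.

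\subsection{Weighted flux estimates}

The first lemma is a variant of the null hyperplane estimate of \cite{WY2,WY}.

\begin{Lem}\label{lem:plane}
For every $p>1$,
\[
\int_{v=1}H+P+(\jb\si+y^2)|\psi_\si|^2\,d\si dy\les\cE .
\]
\end{Lem}

\begin{proof}
The Killing fields $\pa_t$ and $-x_1\pa_t-t\pa_1$ are future causal in $W=\{t\geq0,\ t+x_1\leq0\}$. Their energy inequalities give, for $c\geq0$,
\[
\int_{W\cap\{t+x_1=-c\}}|D_{\Lb}\phi|^2+|D_2\phi|^2+|\phi|^{p+1}\,dtdx_2\les\int_{x_1\leq-c}e(0,x)dx,\qquad
\int_{v=1}t|D_{\Lb}\phi|^2dtdx_2\les\cE .
\]
Integrating the first bound against $(1+c)dc$ yields $\iint_W\jb{t+x_1}|\phi|^{p+1}dtdx\les\cE$.

Now repeat the construction of the coordinates with $\tau$ replaced by $t-1$, and mark the new objects with a prime. On $W$ we have $v'\leq-1$, and \eqref{eq:id1}, \eqref{eq:slice} hold with $|v'|$ in the fractional powers. The current of $v'^2\pa_{v'}$ has divergence $(2-k)v'P'$, whose absolute integral over $W$ has just been bounded by $C\cE$. Its flux through $t=0$ is $\les\cE$ by \eqref{eq:slice}. Its flux through $\{v'=-1\}=\{v=1\}$ therefore gives
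\[
\int_{v=1}|x_2D_{\Lb}\phi-D_2\phi|^2dtdx_2\les\cE,
\]
so that $\int_{v=1}x_2^2|D_{\Lb}\phi|^2dtdx_2\les\cE$. On $v=1$ we have $y=x_2$, $\si=1+2t-x_2^2$, $2\psi_\si=D_{\Lb}\phi$ and $\psi_y=x_2D_{\Lb}\phi+D_2\phi$. The lemma follows.
\end{proof}

\begin{Prop}\label{prop:flux}
Let $p>1$, $0\leq q\leq\min\{k,2\}$, and let $\Sigma\subset\cD$ be achronal. Then
\begin{align}
\cF(v^q\pa_v,\Sigma)&\les\cE,\label{eq:Fa}\\
\cF(\jb\si\pa_\si,\Sigma)&\les\cE\Big(1+\int_1^Vv^{-q}dv\Big)&&\text{if }\Sigma\subset\{v\leq V\},\label{eq:Fb}\\
\cF(v\pa_v+\jb\si\pa_\si,\Sigma)&\les\cE&&\text{if }\Sigma\subset\{\si\leq2\}.\label{eq:Fc}
\end{align}
\end{Prop}

\begin{proof}
Use the multipliers $v^q\pa_v$, $\jb\si\pa_\si$ and $v\pa_v+(3-\si)\pa_\si$. Their incoming fluxes are $\les\cE$ by Lemma \ref{lem:plane} and \eqref{eq:slice}, since $|\si|\leq1+|x|^2$ on $\cD\cap\{t=0\}$. By \eqref{eq:id1} and \eqref{eq:id2} the divergences of the currents \eqref{eq:current} are
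\[
v^{q-1}\big((q-2)H+(q-k)P\big),\qquad (\mathrm{sgn}\,\si)(H+P),\qquad -(2H+kP).
\]
The first and third are nonpositive, which proves \eqref{eq:Fa} and \eqref{eq:Fc}. By \eqref{eq:Fa}, $\int(H+P)d\si dy\les\cE v^{-q}$ for each $v$. This bounds the second and gives \eqref{eq:Fb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{Prop}\label{prop:new}
Let $1<p<3$ and $k_1=k+1$. Suppose that $0<\alpha<1-k$, $0<\beta<1$ and
\begin{equation}\label{eq:ab}
(1-k-\alpha)(1-\beta)=k_1^2\alpha\beta .
\end{equation}
Then for all $V,S\geq1$,
\[
\int_{v=V,\ \si\leq S}V(H+P)+\jb\si|\psi_\si|^2\,d\si dy\les\cE\,V^\alpha S^\beta .
\]
\end{Prop}

\begin{proof}
The part $\si\leq1$ is covered by \eqref{eq:Fc}. The set $\{v\geq1,\ \si\geq1,\ y\in\R\}$ lies in $\cD$. On it define
\[
\omega=v^{-\alpha}\si^{-\beta},\qquad c_1=\frac{k_1}{1-k-\alpha},\qquad c_2=\frac{k_1}{1-\beta}.
\]
Condition \eqref{eq:ab} says that $c_1c_2\alpha\beta=1$. Choose $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=2$ and $\lambda_1/\lambda_2=c_2\beta$, so that $\lambda_2/\lambda_1=c_1\alpha$.

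Multiply \eqref{eq:id1}, \eqref{eq:id2}, \eqref{eq:id3} by $c_1v\omega$, $c_2\si\omega$, $\omega$ respectively and add. For $h=|\psi|^2$ use
\[
2\omega\pa_v\pa_\si h=\pa_v(\lambda_1\omega\pa_\si h-\lambda_2h\pa_\si\omega)+\pa_\si(\lambda_2\omega\pa_vh-\lambda_1h\pa_v\omega)+2h\,\pa_v\pa_\si\omega .
\]
The coefficient of $\omega P$ in the divergence is $c_1(1-\alpha-k)+c_2(1-\beta)-(p+1)=0$. We obtain
\begin{align*}
\omega^{-1}(\pa_vQ_1+\pa_\si Q_2+\pa_yQ_3)={}&-2\Big|\sqrt{\tfrac{c_1\beta v}{\si}}\,\psi_v-\sqrt{\tfrac{c_2\alpha\si}{v}}\,\psi_\si\Big|^2\\
&-\big(c_1(1+\alpha)+1-k\big)H-\frac{2\alpha\beta}{v\si}|\psi|^2\ \leq\ 0,
\end{align*}
where
\begin{align*}
Q_1&=\omega\big(c_1v(H+P)+2c_2\si|\psi_\si|^2+2\lambda_1\psi\cdot\psi_\si+\lambda_2\beta\si^{-1}|\psi|^2\big),\\
Q_2&=\omega\big(c_2\si(H+P)+2c_1v|\psi_v|^2+2\lambda_2\psi\cdot\psi_v+\lambda_1\alpha v^{-1}|\psi|^2\big),\\
Q_3&=-\omega v^{-2}\psi_y\cdot(c_1v\psi_v+c_2\si\psi_\si+\psi).
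\end{align*}
The quadratic forms in $(\psi_\si,\psi)$ and $(\psi_v,\psi)$ inside the brackets both have determinant $\lambda_1\lambda_2>0$. Hence
\[
Q_1\approx\omega\big(v(H+P)+\si|\psi_\si|^2+\si^{-1}|\psi|^2\big),\qquad
Q_2\approx\omega\big(\si(H+P)+v|\psi_v|^2+v^{-1}|\psi|^2\big).
\]

Next we bound the undifferentiated terms on the boundary. On $v=1$ the surface $t=0$ is $\si=1-y^2$. By Lemma \ref{lem:plane} and the trace inequality,
\[
\int|\psi(1,1,y)|^2dy\leq2\int|\phi_0(0,y)|^2dy+2\int_{v=1}y^2|\psi_\si|^2d\si dy\les\cE .
\]
Integrating from this line, with Lemma \ref{lem:plane} and \eqref{eq:Fc}, we get
\[
\int|\psi(1,\si,y)|^2dy\les\cE(1+\ln\si),\qquad \int|\psi(v,1,y)|^2dy\les\cE(1+\ln v).
\]
These are integrable against $\si^{-1-\beta}d\si$ and $v^{-1-\alpha}dv$. Using Lemma \ref{lem:plane} and \eqref{eq:Fc} again for the other terms,
\[
\int_{v=1,\ \si\geq1}Q_1\,d\si dy+\int_{\si=1,\ v\geq1}Q_2\,dvdy\les\cE .
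\]
Now integrate the differential inequality over $[1,V]\times[1,S]\times\R$. By Proposition \ref{prop:flux} and the bounds above, $\psi$ and its first derivatives are square integrable on this set. So $Q_3$ is integrable and does not contribute. Since $Q_2\geq0$, we find $\int_{v=V,\,1\leq\si\leq S}Q_1\,d\si dy\les\cE$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $t$ and let $V=t+1$. On the half plane $x_1\geq0$ at time $t$ we have $v\geq V$ and $\si\leq V$. Apply the multiplier $v^k\pa_v$ in $\cD\cap\{v\geq V,\ \si\leq V\}$. The incoming flux is $\les\cE V^{k-1+\alpha+\beta}$ through $v=V$, by Proposition \ref{prop:new}. It is $\les\cE V^{k-2}$ through the initial surface, by \eqref{eq:slice}. The lower bound in \eqref{eq:slice}, and the same argument after a rotation by $\pi$, give
\[
\int_{\R^2}|\phi(t,x)|^{p+1}dx\les\cE(1+t)^{-(1-\alpha-\beta)} .
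\]
Let $\vartheta=\sqrt{1-k}$. Since $8(\vartheta^2k_1^2-1)=(p-1)(5-p^2)$, we have $\vartheta k_1>1$. Take
\begin{equation}\label{eq:opt}
\alpha=\frac{\vartheta(k_1-\vartheta)}{k_1^2-1},\qquad\beta=\frac{\vartheta k_1-1}{k_1^2-1}.
\end{equation}
Then $\alpha,\beta>0$, $1-k-\alpha=\vartheta k_1\beta$ and $1-\beta=k_1\alpha/\vartheta$, so Proposition \ref{prop:new} applies. Finally
\[
1-\alpha-\beta=\frac{(k_1-\vartheta)^2}{k_1^2-1}=\kappa=k+\frac{(\vartheta k_1-1)^2}{k_1^2-1}>k .\qedhere
\]
\end{proof}

\section{Pointwise decay estimates for all $p$}

From now on implicit constants may depend on $\cE_{0,2}$ and $\cE_{1,0}$. We write
\[
r_+=1+t+|x|,\qquad u=1+t-|x| .
\]

\begin{Lem}[Wei-Yang]\label{lem:H2}
For every $p>1$ we have $\|DD\phi(t)\|_{L^2(\R^2)}\les(1+t)^5$.
\end{Lem}

This is \cite[Proposition 3.2]{WY}. The version with all spacetime derivatives is the last display of its proof. That proof rests on energy conservation and a Strichartz estimate, and places no upper bound on $p$. By energy conservation and the Gagliardo-Nirenberg inequality,
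\begin{equation}\label{eq:L4}
\|\phi(t)\|_{L^\infty}+\|D\phi(t)\|_{L^4}\les(1+t)^5 .
\end{equation}
By Morrey's inequality, the $C^{1/4}$ norm of $|\phi|$ on $[0,t]\times\R^2$ thus grows at most polynomially in $t$.

We use the Br\'ezis-Gallouet-Wainger inequality \cite{BG,BW} on the unit square in the form
\begin{equation}\label{eq:BGW}
\|h\|_{L^\infty}\les\|h\|_{L^2}+\sqrt{\ln K}\,\|\nabla h\|_{L^2}+K^{-1}\|h\|_{C^{1/4}},\qquad K\geq2 .
\end{equation}
It follows by extending $h$ evenly and periodically, and cutting its Fourier series smoothly at frequency $K^4$.

\begin{Lem}\label{lem:point}
Let $z_0\in\cD$ have coordinates $(v_0,\si_0,0)$, and put $\mu=\jb{\si_0}$, $\Lambda=2+v_0+\mu$. Suppose that on $\{v=v_0,\ \si\leq\si_0+\frac\mu2\}$
\[
\int H\,d\si dy\les a,\qquad\int\jb\si|\psi_\si|^2d\si dy\les b,
\]
where $\Lambda^{-2}\leq a\leq\Lambda^2$ and $1\leq b\leq\Lambda^2$. Then $|\phi(z_0)|^2\les(ab/\mu)^{1/2}\ln\Lambda$.
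\end{Lem}

\begin{proof}
Let $\ell=v_0^{-1}(\mu b/a)^{1/2}$. The rectangle $[\si_0,\si_0+\frac\mu2]\times[0,\ell]$ in the plane $v=v_0$ lies in $\cD$, and $\jb\si\geq\frac\mu2$ on it. Let $h$ be $|\psi|$ on this rectangle, rescaled to the unit square. Then
\[
\|\nabla h\|_{L^2}^2\les\frac b\ell+\frac{\ell v_0^2a}{\mu}=\frac{2b}{\ell}.
\]
On the line $\{t=0,\ v=v_0\}$ we have $\int|\psi|^2dy=\int|\phi_0(v_0-1,x_2)|^2dx_2\les1$, by the trace inequality in $\{x_1\geq v_0-1\}$. Integrate in $\si$ from this line, where $\si=2-v_0(1+y^2)$. For $0\leq y\leq\ell$ the integral of $\jb\si^{-1}$ along the way is $\les\ln\Lambda$. By the Cauchy-Schwarz inequality, $\int_0^\ell|\psi|^2dy\les b\ln\Lambda$ for each $\si$ in the rectangle. Hence $\|h\|_{L^2}^2\les b\ell^{-1}\ln\Lambda$.

Finally, $\|h\|_{C^{1/4}}$ and $\ell/b$ are bounded by powers of $\Lambda$. Taking for $K$ a large power of $\Lambda$ in \eqref{eq:BGW} gives $v_0|\phi(z_0)|^2\les b\ell^{-1}\ln\Lambda$, as claimed.
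\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $|x|\geq t$, rotate so that $x=(|x|,0)$. Then $v_0=r_+$ and $\si_0=u\leq1$. By \eqref{eq:Fc} we may take $a=v_0^{-1}$ and $b=1$, so $|\phi|^2\les r_+^{-1/2}\ln(1+r_+)$.

If $|x|\leq t$, rotate instead so that $x=(-|x|,0)$. Then $v_0=u\geq1$ and $\si_0=r_+$. For $2\leq p\leq3$ use \eqref{eq:Fa} and \eqref{eq:Fb} with $q=\frac12$. They allow $a=v_0^{-1/2}$ and $b=v_0^{1/2}$, and the same bound follows.

For $1<p<2$, Proposition \ref{prop:new} allows $a=v_0^{\alpha-1}\si_0^\beta$ and $b=v_0^\alpha\si_0^\beta$. If $\alpha\geq\frac12$, then
\[
|\phi|^4\les u^{2\alpha-1}r_+^{2\beta-1}\ln^2(1+r_+)\leq r_+^{-2(1-\alpha-\beta)}\ln^2(1+r_+).
\]
So the exponent $\frac12(1-\alpha-\beta)$, which is less than $\frac14$, is valid everywhere. The choice $\alpha=\frac12$, $\beta=\frac{1-2k}{k^2+2}$ gives $\frac{(p-1)(p+7)}{4(p^2-2p+9)}$. The choice \eqref{eq:opt} gives $\frac\kappa2$, provided $\alpha\geq\frac12$. Since $k_1=2-\vartheta^2$, this condition reads $\vartheta^3+3\vartheta^2+\vartheta\geq3$. It holds when $\vartheta^2\geq\frac35$, that is, when $p\leq\frac95$.
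\end{proof}

In the rest of the paper $p>3$ and $q=\min\{k,2\}\in(1,2]$.

\begin{Prop}\label{prop:rough}
We have
\begin{align}
|\phi|^2&\les r_+^{-q/2}\jb u^{-1/2}\ln(1+r_+),\label{eq:r1}\\
|\phi|^2&\les r_+^{-q/2}\jb u^{q/2-2}\ln(1+r_+)\qquad\text{if }u\leq0.\label{eq:r2}
\end{align}
Moreover, for all $V,R\geq1$,
\begin{equation}\label{eq:r3}
\int_{v=V,\ |x|\geq t+R}v^qP\,d\si dy\les R^{q-2}.
\end{equation}
\end{Prop}

\begin{proof}
Rotate so that $x=(|x|,0)$. As $q>1$, the estimates \eqref{eq:Fa} and \eqref{eq:Fb} allow $a=v_0^{-q}$ and $b=1$ in Lemma \ref{lem:point}. This is \eqref{eq:r1}.

For the other two bounds we rescale. The fields $\phi_R=R\phi(R\,\cdot)$, $A_R=RA(R\,\cdot)$ solve \eqref{eq:CSH} with a factor $R^{3-p}$ in front of the power and a factor $R^{-1}$ in front of $J$. Include the first factor in the potential terms of $e$ and $P$. Then Section 2 applies to these fields with the same constants. The region $\{\si\leq0\}$ lies in $\{|x|\geq t+1\}$, which is the domain of dependence of $\{|x|\geq1\}$. For surfaces in this region the proofs of Lemma \ref{lem:plane} and Proposition \ref{prop:flux} involve only the part of $\cE$ coming from $|x|\geq1$. For $\phi_R$ that part is
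\[
\les\int_{|x|\geq R}|x|^2e(0,x)+|\phi_0|^2dx\les1 .
\]
So \eqref{eq:Fa} for $\phi_R$ gives, for $c\geq0$,
\[
R^2\int_{t+x_1=c,\ |x|\geq t+R}|\phi|^{p+1}dtdx_2\les(1+c/R)^{-q},
\]
which implies \eqref{eq:r3}.

Suppose next that $|x|-t=3R$ with $R\geq1$. The rescaled point has $\si_0=-2$, $\mu=3$ and $4\leq v_0\approx r_+/R$. The proof of Lemma \ref{lem:point} then uses only the region $\si\leq0$ and the data in $|x|\geq1$. The H\"older norm is bounded by a power of $r_+$. We obtain $R^2|\phi|^2\les(r_+/R)^{-q/2}\ln(1+r_+)$, which is \eqref{eq:r2}. For $-2\leq u\leq0$, \eqref{eq:r2} follows from \eqref{eq:r1}.
\end{proof}

\section{Sharp pointwise decay estimates for larger $p$}

\subsection{A representation formula in the radial gauge}

Fix a point $z_0=(t_0,x_0)$ and rotate so that $x_0=(|x_0|,0)$. Its coordinates are $v_0=r_+(z_0)$, $\si_0=u(z_0)$, $y=0$, and we must estimate $|\psi(z_0)|=r_+^{1/2}|\phi(z_0)|$. Let $R=\jb{\si_0}$. If $R\geq v_0/100$, then $|\psi(z_0)|\les1$ by \eqref{eq:r1}, since $q>1$. We therefore assume $R\leq v_0/100$.

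Let $\ep>0$ be small, depending only on $p$. In exponents, $C$ denotes a constant independent of $\ep$. Take a smooth nondecreasing $\zeta$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Set
\[
V_*=10R^{1-\ep},\qquad\chi_1=\zeta(v/V_*),\qquad\chi_2=\zeta(4\tau/|x|),\qquad\chi=\chi_1\chi_2 .
\]
Then $\chi(z_0)=1$, and $\tau\geq2$ on the support of $\chi$. Let $\Omega$ be the part of the causal past of $z_0$ where $v\geq V_*$ and $|x|\leq4\tau$. It is a compact subset of $\cD$. Both conditions persist along future causal curves, so $\Omega$ is star shaped about $z_0$ in the coordinates $(s,\si,y)$.

With $s_0=-1/v_0$ and $\bs=\si_0-\si$, the proper time to $z_0$ in the metric $\tilde m$ is $\rho$, where
\begin{equation}\label{eq:rho}
\rho^2=L^2-y^2=\frac{(t_0-t)^2-|x-x_0|^2}{vv_0},\qquad L^2=(s_0-s)\bs .
\end{equation}
In $\Omega$ we have $\tau-x_1\leq\si_0$, hence $2\tau\leq v+R$. Also $R\leq v^{1+2\ep}$ and $\si=ur_+/v$. Therefore, in $\Omega$,
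\begin{equation}\label{eq:geom}
v\leq r_+\les v^{1+2\ep},\qquad|y|\les v^{2\ep},\qquad|\si|\les v^{2\ep}|u|,\qquad|\si|+R\les v^2 .
\end{equation}
Proposition \ref{prop:rough} now gives, in $\Omega$,
\begin{equation}\label{eq:rough}
|\psi|^2\les v^{1-\frac q2+C\ep}\jb\si^{-\frac12},\qquad\text{and}\qquad|\psi|^2\les v^{1-\frac q2+C\ep}\jb\si^{\frac q2-2}\quad\text{if }\si\leq0 .
\end{equation}

Choose the radial gauge centred at $z_0$ in the flat coordinates $(s,\si,y)$, that is, $A_z(z-z_0)=0$. Divergences, norms and $d\vol=\frac12ds\,d\si\,dy$ refer to $\tilde m$. For $h=\chi\psi$ we have
\[
2\pi h(z_0)=-\int_\Omega\rho^{-1}\tilde\Box h\,d\vol,\qquad
\tilde\Box_Ah=\tilde\Box h+2i\,\mathrm{div}(Ah)-i(\mathrm{div}A)h-|A|^2h .
\]
The vector field dual to $A$ is tangent to the level sets of $\rho$. Hence $\int\Theta(\rho)\,\mathrm{div}(Ah)\,d\vol=0$ for every smooth $\Theta$ vanishing near $0$. By dominated convergence the same holds for $\Theta=\rho^{-1}$. Using \eqref{eq:psi}, we conclude that
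\begin{equation}\label{eq:rep}
|\psi(z_0)|\les I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int_\Omega\rho^{-1}\big|[\tilde\Box_A,\chi]\psi\big|\,d\vol,\qquad
I_2=\int_\Omega\rho^{-1}\big(|\mathrm{div}A|+|A|^2\big)|\psi|\,d\vol,\\
I_3=\int_\Omega\rho^{-1}v^{-k}|\psi|^p\,dv\,d\si\,dy .
\end{gather*}

\begin{Lem}\label{lem:I1}
$I_1\les1$.
\end{Lem}

\begin{proof}
Since $\tilde\Box\chi_1=0$,
\[
[\tilde\Box_A,\chi]\psi=-4\chi_2(\pa_s\chi_1)\psi_\si+[\tilde\Box_A,\chi_2](\chi_1\psi).
\]
The first term is supported in $V_*\leq v\leq2V_*\leq v_0/5$. There $L^2\approx\bs/V_*$, and all coordinates are bounded by powers of $2R$. So are $\int\rho^{-3/2}d\vol$ and, by \eqref{eq:L4}, $\|\psi_\si\|_{L^4}$. By H\"older's inequality the part $\rho\leq R^{-K}$ contributes $\les R^{C-K/8}\les1$, for a large fixed $K$.

On the remaining part, $\int\rho^{-2}dy\les L^{-1}\ln(2R)$. For each $v$, the Cauchy-Schwarz inequality and \eqref{eq:Fb} give
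\[
\Big(\int\rho^{-1}|\psi_\si|\,d\si dy\Big)^2\les V_*^{1/2}\ln(2R)\int_{-\infty}^{\si_0}\frac{d\si}{\jb\si\,\bs^{1/2}}\les(V_*/R)^{1/2}\ln^2(2R)\les1 .
\]
As $\int|\pa_s\chi_1|ds=1$, the first term contributes $O(1)$.

By \eqref{eq:rho} and conformal covariance, the second term contributes
\[
v_0^{1/2}\int_\Omega\frac{|G|\,dtdx}{\sqrt{(t_0-t)^2-|x-x_0|^2}},\qquad G=[\Box_A,\chi_2](\chi_1\phi).
\]
Here $2\tau\leq|x|\leq4\tau$ and $\tau+|x|\leq v_0$. Thus $\tau\leq v_0/3$ and $t_0-t\gtrsim v_0$. So the contribution is $\les\int_\Omega d^{-1/2}|G|\,dtdx$, with $d=t_0-t-|x-x_0|$.

Consider a dyadic shell $|x|\approx\Lambda\geq2$. By \eqref{eq:geom}, $|G|\les\Lambda^{-1}|D\phi|+\Lambda^{-2+2\ep}|\phi|$. Since $|x|-t\geq|x|/2$, the energy inequality gives $\|D\phi(t)\|_{L^2}\les\Lambda^{-1}$ on the shell, and \eqref{eq:r2} gives $|\phi|\les\Lambda^{-1+\ep}$. Hence $\|G(t)\|_{L^2}\les\Lambda^{-2+3\ep}$.

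Each level curve of $d$ has length $O(\Lambda)$ in the shell. As before, \eqref{eq:L4} shows that the part $d\leq\Lambda^{-K}$ contributes $O(\Lambda^{-1})$ when $K$ is large. On the rest, $\|d^{-1/2}\|_{L^2_x}^2\les\Lambda\ln\Lambda$. The time interval has length $O(\Lambda)$. So the shell contributes $\les\Lambda^{-\frac12+4\ep}$, which is summable.
\end{proof}

\subsection{Estimate for the connection field}

Let $M\geq1$ be any number with $|\psi|\leq M$ on $\Omega$. Put
\[
\eta=\frac{2-q}{4-q},\qquad\nu=\frac{1-q+\eta}{2}=\frac{q^2-6q+6}{2(4-q)} .
\]
Note that $0\leq\eta<1$, and that $\nu<0$ when $q>3-\sqrt3$.

\begin{Prop}\label{prop:I2}
We have $I_2\les M^\eta\sum_{V}V^{\nu+C\ep}$, where the sum is over dyadic $V\in[1,v_0]$.
\end{Prop}

\begin{proof}
\emph{Step 1: the connection in polar coordinates.} Write $z=z_0-\rho n$, where $n$ runs over the hyperbolic plane $\mathbb H$ of future unit vectors. Then $\tilde m=-d\rho^2+\rho^2g_{\mathbb H}$ and $d\vol=\rho^2d\rho\,dn$. In the radial gauge $A$ is a family of 1-forms on $\mathbb H$, depending on $\rho$ and vanishing at $\rho=0$. Let $J^\top$ be the tangential part of $J=J[\psi]$. The Hodge star $\star$ on 1-forms on a surface is conformally invariant. So the Chern-Simons equation gives $\pa_\rho A=\pm\star J^\top$, and therefore
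\begin{equation}\label{eq:A}
\rho^2|\mathrm{div}A|\leq\int_0^\rho\rho'^2|dJ(e_1,e_2)|\,d\rho',\qquad\rho|A|\leq\int_0^\rho\rho'|J^\top|\,d\rho' .
\end{equation}
Here $e_1,e_2$ is any $\tilde m$-orthonormal basis of $n^\perp$.

\smallskip
\emph{Step 2: the flux through hyperboloids.} Consider the timelike vector field
\[
X=v^q\pa_v+\jb\si\pa_\si=v^{q-2}\pa_s+\jb\si\pa_\si,\qquad N^2=-\tilde m(X,X)=v^{q-2}\jb\si .
\]
Define $c\geq1$ by $-\tilde m(X,n)=cN$, and let $\cT=T(X,n)+cN|\psi|^6$. We claim that on each level set of $\rho$,
\begin{equation}\label{eq:hyp}
\int_{\Omega\cap\{v\leq2V\}}\cT\rho^2dn\les V^{C\ep}.
\end{equation}
For $T(X,n)$ this follows from \eqref{eq:Fa} and \eqref{eq:Fb}. If $p\leq5$, then $|\psi|^6=v^3|\phi|^6\les v^2P$ because $\phi$ is bounded, so $\cT\les T(X,n)$. If $p>5$, then $q=2$. The hyperboloid is a graph over both $(\si,y)$ and $(s,y)$, and $cN\rho^2dn\leq|d\si\,dy|+\jb\si|ds\,dy|$ on it. The claim then follows from $|\psi|^6\les V^{C\ep}\jb\si^{-3/2}$, $|y|\les V^{2\ep}$ and $|s|\leq1$.

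\smallskip
\emph{Step 3: the null structure.} Choose $e_1$ so that $X=N(cn+\sqrt{c^2-1}\,e_1)$. With $\psi_j=D_{e_j}\psi$,
\[
\frac{2T(X,n)}{N}\geq c\big(|\psi_n|^2+|\psi_1|^2+|\psi_2|^2\big)+2\sqrt{c^2-1}\,\psi_n\cdot\psi_1 .
\]
Completing squares, we find
\begin{equation}\label{eq:comp}
|\psi_n|^2,\ |\psi_1|^2\leq\frac{2c\cT}{N},\qquad|\psi_2|^2,\ |\psi|^6\leq\frac{2\cT}{cN}.
\end{equation}
Now $dJ(e_1,e_2)=2\Im(\psi_1\overline{\psi_2})-F(e_1,e_2)|\psi|^2$, and $|F(e_1,e_2)|=|J(n)|\leq|\psi||\psi_n|$. The factor $c$ cancels in both products, so
\[
|dJ(e_1,e_2)|\les N^{-1}\cT .
\]
For the quadratic term, \eqref{eq:comp} gives $|J^\top|^2\leq4|\psi|^2\cT c/N$. Along the segment from $z_0$ to a point $(v,\si,y)\in\Omega$,
\[
\int_0^\rho\frac cN\,d\rho'=\frac12\int_\si^{\si_0}\frac{d\si'}{\jb{\si'}}+\frac12\int_v^{v_0}\frac{dv'}{v'^q}\les\ln v
\]
by \eqref{eq:geom}. On this segment $v'\geq v$, and $|\psi|^2\les v'^{C\ep}N^{-1}$ by \eqref{eq:rough}. Applying the Cauchy-Schwarz inequality in \eqref{eq:A}, we obtain
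\[
\rho^2\big(|\mathrm{div}A|+|A|^2\big)\les\int_0^\rho v'^{C\ep}N^{-1}\cT\rho'^2d\rho' .
\]
By Fubini's theorem,
\begin{equation}\label{eq:I2}
I_2\les\int_\Omega v^{C\ep}N^{-1}\cT w\,d\vol,\qquad w(z)=\int|\psi(z')|\frac{d\rho'}{\rho'}=\int|\psi(z')|\frac{|d\si'|}{\si_0-\si'} .
\end{equation}
In $w(z)$, the point $z'$ runs over the part of the ray from $z_0$ through $z$ which lies in $\Omega$ beyond $z$. There $v'\leq v$ and $-Cv^2\leq\si'\leq\si$.

\smallskip
\emph{Step 4: summation.} We have $(1-\eta)(1-\frac q4)=\frac12$ and $(1-\eta)\frac{2-q}{4}=\frac\eta2$. Interpolating \eqref{eq:rough} with $|\psi|\leq M$ therefore gives
\[
|\psi(z')|\les B\,\big(1+\max\{-\si',0\}\big)^{-1/2},\qquad B=M^\eta v^{\frac\eta2+C\ep}.
\]
Since $\si-\si'\leq\jb\si(1+\max\{-\si',0\})$,
\[
w\les B\jb\si^{1/2}\int_0^\infty\frac{dh}{h^{1/2}(\bs+h)}\les B\jb\si^{1/2}\bs^{-1/2}.
\]
When $\bs\leq2$ we use instead the direct bound $w\les B\ln(v/\bs)$.

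Split $\Omega$ into dyadic pieces $V\leq v\leq2V$, $\Delta\leq\bs\leq2\Delta$, where $0<\Delta\les V^2$. On such a piece $\rho^2\les\Delta/V$. So \eqref{eq:hyp} gives $\int\cT d\vol\les V^{C\ep}(\Delta/V)^{1/2}$. As $N^{-1}=v^{1-\frac q2}\jb\si^{-\frac12}$, the piece contributes to \eqref{eq:I2} at most a constant times
\[
M^\eta V^{\nu+C\ep}\quad\text{if }\Delta\geq1,\qquad M^\eta V^{\nu+C\ep}\Delta^{1/2}\ln(2V/\Delta)\quad\text{if }\Delta<1 .
\]
The sum over $\Delta$ costs a factor $\ln(2V)$, and the proposition follows.
\end{proof}

\subsection{Estimate for the power nonlinearity}

By \eqref{eq:rho}, $\int_{-L}^L\rho^{-1}dy=\pi$. If $p\geq5$, then \eqref{eq:rough} gives at once
\begin{equation}\label{eq:I3large}
I_3\les\int_1^\infty\!\!\int_\R v^{-2+C\ep}\jb\si^{-p/4}d\si dv\les1 .
\end{equation}
Let now $3<p<5$, so that $q=k$ and $p=2q+1$. For fixed $(v,\si)$ with $v\geq1$, the set $Y$ of $y$ with $(v,\si,y)\in\cD$ is a line or a pair of half lines. Define
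\[
E(v,\si)=\int_Yv^q(H+P)dy=\int_Y\tfrac12v^{q-2}|\psi_y|^2+\tfrac{1}{p+1}|\psi|^{p+1}dy,\qquad g(v,\si)=\min\Big\{M,\sup_Y|\psi|\Big\}.
\]
By \eqref{eq:Fa}, and by integrating $\pa_y|\psi|^{q+2}$ from infinity,
\begin{equation}\label{eq:g}
\int E\,d\si\les1,\qquad g^{q+2}\les v^{1-\frac q2}E .
\end{equation}
Since $g^p\leq M^{q-1}g^{q+2}$, the part of $I_3$ with $v\leq V$ is
\begin{equation}\label{eq:I3basic}
\les\int_1^V\!\!\int v^{-q}g^p\,d\si dv\les M^{q-1}\int_1^Vv^{1-\frac{3q}{2}}dv .
\end{equation}
The last integral is bounded uniformly in $V$ precisely when $q>\frac43$, that is, $p>\frac{11}{3}$.

For the two refinements below, let $\Pi(v,\si)\les E$ be the integral of $|\psi|^{p+1}$ over the $y$-section of $\Omega$. For $0<\theta<\frac12$, the $L^{1/(1-\theta)}(-L,L)$ norm of $\rho^{-1}$ is a constant times $L^{-\theta}$. Hence, on that section,
\begin{equation}\label{eq:holder}
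\int\rho^{-1}|\psi|^pdy\les L^{-\theta}\,\Pi^\theta g^{p-\theta(p+1)} .
\end{equation}

\begin{Prop}\label{prop:end}
If $p=\frac{11}{3}$, then $I_3\les M^{1/3}$.
\end{Prop}

\begin{proof}
Use the variable $\xi=v^{-1/3}\in(0,1]$ in place of $v$, so that $v^{-q}dv=3|d\xi|$. Then \eqref{eq:g} gives
\begin{equation}\label{eq:gend}
g^{10/3}\les E/\xi,\qquad g^p\les M^{1/3}E/\xi .
\end{equation}
Let $Z=\int_Y|D_\xi\psi|^2dy$. Estimate \eqref{eq:Fa} on surfaces of constant $\si$ gives $\int Z\,d\xi\les1$.

For $\lambda>0$ the surface $\xi\bs=\lambda$ is achronal, because $\xi\bs$ decreases along future timelike curves as long as it is positive. On it $|d\xi|=\lambda^{-1}\xi^2|d\si|$. By \eqref{eq:Fa} and \eqref{eq:current}, $\int(E+\lambda^{-1}\xi^2Z)d\si\les1$ on this surface. At fixed $\si$ we have $d\xi/\xi=d\lambda/\lambda$. Therefore, on $B_\lambda=\{\lambda\leq\xi\bs\leq2\lambda\}$,
\begin{equation}\label{eq:band}
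\iint_{B_\lambda}\xi^{-1}E\,d\xi d\si\les1,\qquad\iint_{B_\lambda}\xi Z\,d\xi d\si\les\lambda .
\end{equation}
By \eqref{eq:g}, \eqref{eq:gend} and \eqref{eq:band},
\begin{equation}\label{eq:single}
\iint g^pd\xi d\si\les M^{1/3}\quad\text{on each band $B_\lambda$ and each slab }V\leq v\leq16V .
\end{equation}
It remains to sum without loss. In $\Omega$ we have $\si_0\geq\tau-x_1\geq-v$, so $v\geq V_1:=\max\{10,-\si_0\}$. By \eqref{eq:single} we may discard the parts of $\Omega$ where $v\leq2V_1$ or $v\geq v_0/2$.

\smallskip
\emph{The region $\xi\bs\geq1$.} On $B_\lambda\cap\{v\leq v_0/2\}$ we have $L\approx\xi\lambda^{1/2}$. By \eqref{eq:holder} with $\theta=\frac14$, and \eqref{eq:gend},
\[
\int\rho^{-1}|\psi|^pdy\les\lambda^{-1/8}(E/\xi)^{1/4}g^{5/2}\les\lambda^{-1/8}E/\xi .
\]
By \eqref{eq:band}, the sum of the contributions of dyadic $\lambda\geq1$ is $O(1)$.

\smallskip
\emph{The region $\xi\bs\leq1$.} It suffices to bound $\|g\|_{L^p(U)}^p$, where
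\[
U=\{(\xi,\si):\ 2V_1\leq v\leq v_0,\ 0<\xi\bs\leq1\}.
\]
This norm is finite, since $U$ is bounded and $g\leq M$. On $U$ we have $v+\si\geq\frac v2-v^{1/3}\geq2$, so $Y=\R$. Let $U'$ be the set of $(\xi,\si)\in U$ with $(2\xi,\si)\in U$. On $U'$ put
\[
h=\big(g(\xi,\si)-g(2\xi,\si)\big)_+ .
\]
The set $U\setminus U'$ is covered by $B_{1/2}$ and one slab. So \eqref{eq:single} and a change of variables give
\begin{equation}\label{eq:hardy}
\|g\|_{L^p(U)}\leq CM^{\frac1{3p}}+\|h\|_{L^p(U')}+2^{-1/p}\|g\|_{L^p(U)} .
\end{equation}
To estimate $h$, let
\[
\varphi(y)=\Big(|\psi(\xi,\si,y)|-\sup_{y'}|\psi(2\xi,\si,y')|\Big)_+,\qquad \mathcal Z=\int_\xi^{2\xi}Z(\xi',\si)d\xi'\les1 .
\]
Then $h\leq\sup\varphi$ and $|\varphi'|\leq|\psi_y|$. Moreover $\varphi\leq\int_\xi^{2\xi}|D_\xi\psi|d\xi'$, so $\|\varphi\|_{L^2}^2\leq\xi\mathcal Z$. Since $\|\psi_y\|_{L^2_y}^2\leq2\xi^{-2}E$,
\[
h^4\les\|\varphi\|_{L^2}^2\|\varphi'\|_{L^2}^2\les\mathcal ZE/\xi,\qquad\text{hence}\qquad h^{11/3}\les(E/\xi)^{11/12}\mathcal Z^{1/12}.
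\]
By \eqref{eq:band}, $\iint_{B_\lambda\cap U'}\mathcal Z\leq\iint_{B_\lambda\cup B_{2\lambda}}\xi Z\les\lambda$. H\"older's inequality then gives $\iint_{B_\lambda\cap U'}h^p\les\lambda^{1/12}$. This is summable over dyadic $\lambda\leq1$, so $\|h\|_{L^p(U')}\les1$. Absorbing the last term of \eqref{eq:hardy} finishes the proof.
\end{proof}

\begin{Remark}\label{rem:scaling}
For $p=\frac{11}{3}$ and $A=0$, the change of variables $(v,\bs,y)\mapsto(l^3v,l\bs,l^{-1}y)$ preserves the wave equation in \eqref{eq:psi}, the flux \eqref{eq:Fa} and $\|\psi\|_{L^\infty}$. It also preserves the surfaces $\xi\bs=\lambda$. For smaller $p$ the flux \eqref{eq:Fa} is supercritical with respect to $\|\psi\|_{L^\infty}$.
\end{Remark}

An upper bound on $\si_0$ breaks this scaling and allows smaller powers.

\begin{Prop}\label{prop:strauss}
Let $\frac{3+\sqrt{17}}{2}<p<\frac{11}{3}$. There is $c_0=c_0(p)>0$ such that, if $S\geq\max\{1,\si_0\}$ and $V\geq1$, the part of $I_3$ with $v\geq V$ is $\les MSV^{-c_0}$.
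\end{Prop}

\begin{proof}
Define $\gamma$ by $(q+2)\gamma=p-1-\theta(p+1)$, and put
\[
\gamma_1=1-\tfrac32\theta-\gamma,\qquad\gamma_2=1-q+\tfrac\theta2+\gamma\big(1-\tfrac q2\big).
\]
At $\theta=\frac12$ we have $\gamma=\frac{q-1}{q+2}>0$ and
\[
0<\gamma_1<\theta(2-q),\qquad\gamma_2=-\frac{3(p^2-3p-2)}{8(q+2)}<0 .
\]
Fix $\theta<\frac12$ for which these strict inequalities persist. By \eqref{eq:holder} and \eqref{eq:g},
\[
\int\rho^{-1}|\psi|^pdy\les M(s_0-s)^{-\theta/2}v^{\gamma(1-\frac q2)}\,\bs^{-\theta/2}\Pi^\theta E^\gamma .
\]
For fixed $v$, H\"older's inequality and \eqref{eq:g} give
\[
\int_{\Delta\leq\bs\leq2\Delta}\bs^{-\theta/2}\Pi^\theta E^\gamma d\si\les\Delta^{\gamma_1}\Big(\int_{\bs\geq\Delta}\Pi\,d\si\Big)^\theta .
\]
The dyadic $\Delta\leq2S$ contribute $\les S^{\gamma_1}\leq S$ in total. If $\Delta\geq2S$, then $\si\leq-\Delta/2$. So \eqref{eq:geom} and \eqref{eq:r3} give $\int_{\bs\geq\Delta}\Pi\,d\si\les v^{C\ep}\Delta^{q-2}$, and these $\Delta$ contribute $\les v^{C\ep}$. Since $s_0-s=v^{-1}(1-v/v_0)$, the part of $I_3$ in question is
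\[
\les MS\int_{V\leq v\leq v_0}v^{\gamma_2-1+C\ep}(1-v/v_0)^{-\theta/2}dv\les MSV^{\gamma_2/2}
\]
for small $\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

If $p\geq5$, then $\eta=0$ and $\nu=-\frac12$. So \eqref{eq:rep}, Lemma \ref{lem:I1}, Proposition \ref{prop:I2} and \eqref{eq:I3large} give $|\psi(z_0)|\les1$.

For $3<p<5$ and $\Lambda\geq1$, let
\[
M=1+\sup\big\{r_+^{1/2}|\phi(t,x)|:\ t\geq0,\ r_+\leq\Lambda\big\}<\infty .
\]
The function $r_+$ is nondecreasing along future causal curves, and $v\leq r_+$. Hence $|\psi|\leq M$ on $\Omega$ whenever $v_0\leq\Lambda$. We take the supremum of \eqref{eq:rep} over all such $z_0$.

If $\frac{11}{3}\leq p<5$, then $q\geq\frac43>3-\sqrt3$, so $\nu<0$. Using \eqref{eq:I3basic}, or Proposition \ref{prop:end} at the endpoint, we get
\[
M\les1+M^\eta+M^{q-1}.
\]
Both exponents are less than $1$. Thus $M\les1$ independently of $\Lambda$, which proves (i).

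If $3<p<\frac{11}{3}$, we get instead
\[
M\les1+M^\eta\Lambda^{\max\{\nu,0\}+C\ep}+M^{q-1}\Lambda^{2-\frac{3q}{2}} .
\]
For $1<q<\frac43$,
\[
\frac{\nu}{1-\eta}=\frac{q^2-6q+6}{4}<\frac{4-3q}{4}<\frac{4-3q}{2(2-q)} .
\]
So $M\les\Lambda^{\frac{4-3q}{2(2-q)}}$ when $\ep$ is small. Since $\frac12-\frac{4-3q}{2(2-q)}=\frac{p-3}{5-p}$, this proves (ii).

For (iii), fix $S\geq1$ and restrict the supremum defining $M$ to $u\leq S$. This is allowed because $u$ is also nondecreasing along future causal curves. Now $q>\frac{1+\sqrt{17}}{4}>3-\sqrt3$, so again $\nu<0$. Split $I_3$ at $v=V$, and use \eqref{eq:I3basic} and Proposition \ref{prop:strauss}. For every $V\geq1$,
\[
M\leq C_1\big(1+M^\eta+M^{q-1}V^{2-\frac{3q}{2}}+MSV^{-c_0}\big),
\]
with $C_1\geq1$ independent of $\Lambda$, $S$ and $V$. Choose $V=(2C_1S)^{1/c_0}$ and absorb the last term. Then $M\les S^{N_p}$ with $N_p=\frac{4-3q}{2(2-q)c_0}$, independently of $\Lambda$. Taking $S=1+(t-|x|)_+$ gives (iii). \qed

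\end{document}
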